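\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A K\"ahler criterion for threefolds]{An index inequality, the sign of $\gamma_1$, and a scalar K\"ahler criterion for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex threefold is K\"ahler if and only if $h^{1,0}_A=h^{1,0}_{BC}$ and some hermitian metric satisfies the scalar inequality $\ii\p\bp\omega\wedge\omega\le0$. We also determine the range of the sign of the Fu--Wang--Wu function $\gamma_1$ on all $\p\bp$-threefolds and on all pluriclosed threefolds.
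\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, with a hermitian metric $\omega$. The metric is \emph{pluriclosed} if $\p\bp\omega=0$, and \emph{balanced} if $d\omega^{n-1}=0$. When $n=2$, the first condition is one scalar equation, and Gauduchon \cite{Gau} solved it in every conformal class. Starting from this, Buchdahl \cite{Bu} and Lamari \cite{La} gave direct proofs that a surface is K\"ahler if and only if $b_1$ is even. In terms of Aeppli and Bott--Chern numbers, the condition on $b_1$ reads
\begin{equation}\label{eq:H}
h^{1,0}_A(X)=h^{1,0}_{BC}(X).
\end{equation}
In any dimension, \eqref{eq:H} follows from the $\p\bp$-lemma.

When $n=3$, the pluriclosed condition is a system of nine real equations. Ren and Tang \cite{RT} recently proved that a pluriclosed threefold satisfying \eqref{eq:H} is K\"ahler, and settled the Fino--Vezzoni and Streets--Tian conjectures for threefolds. These conjectures were then proved in all dimensions by Chen and Zheng \cite{CZ1,CZ2}, and the first one also by Conti and Marigliano \cite{CM}. All these results assume the whole system $\p\bp\omega=0$.

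A scalar substitute for this system was proposed by Fu, Wang and Wu \cite{FWW}. On a threefold, they call $\omega$ a \emph{first Gauduchon metric} if
\[
\p\bp\omega\wedge\omega=0.
\]
They showed that every $\omega$ determines a unique constant $\gamma_1(\omega)$ for which
\begin{equation}\label{eq:FWW}
(\sqrt{-1}/2)\,\p\bp(e^v\omega)\wedge\omega=\gamma_1(\omega)\,e^v\omega^3
\end{equation}
has a smooth real solution $v$. This constant is continuous in $\omega$, and its sign is a conformal invariant. Let $\Xi_1(X)\subset\{-1,0,1\}$ be the set of signs that occur. They proved that $1\in\Xi_1(X)$ always, and asked whether all three signs always occur and whether $\Xi_1$ is preserved by modifications.

Ivanov and Papadopoulos \cite{IP} and Fino and Ugarte \cite{FU} studied $\gamma_1$ on special conformal classes, such as balanced or invariant ones. Angella, Guedj and Lu \cite{AGL} found obstructions to the stronger condition that the form $\ii\p\bp\omega$ itself has a sign. Our results concern the scalar condition and all hermitian metrics at once. They show that on large classes of threefolds one inequality forces all nine equations.

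\begin{theo}\label{th:main}
Let $X$ be a compact complex threefold satisfying \eqref{eq:H}, for instance a $\p\bp$-threefold. Then $\gamma_1(\omega)\ge0$ for every hermitian metric $\omega$, and every metric with $\ii\p\bp\omega\wedge\omega\le0$ is pluriclosed.
\end{theo}

Combined with \cite{RT}, this gives a three-dimensional form of the theorem on surfaces in which Gauduchon's equation is again scalar.

\begin{coro}\label{co:kahler}
A compact complex threefold is K\"ahler if and only if it satisfies \eqref{eq:H} and has a hermitian metric with $\ii\p\bp\omega\wedge\omega\le0$. In particular, a $\p\bp$-threefold has $\Xi_1=\{0,1\}$ if it is K\"ahler, and $\Xi_1=\{1\}$ otherwise.
\end{coro}

The same rigidity holds in two situations where \eqref{eq:H} may fail. By a \emph{fibration} we mean a surjective holomorphic map with connected fibres onto a compact Riemann surface.

\begin{theo}\label{th:fib}
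The conclusions of Theorem~\ref{th:main} hold on every compact complex threefold that has a fibration with K\"ahler smooth fibres.
\end{theo}

\begin{theo}\label{th:skt}
The conclusions of Theorem~\ref{th:main} hold on every compact complex threefold that admits a pluriclosed metric. Consequently, $\Xi_1(X)=\{0,1\}$ if and only if $X$ admits a pluriclosed metric. On all other threefolds, $\Xi_1(X)$ is $\{1\}$ or $\{-1,0,1\}$.
\end{theo}

Thus both questions of \cite{FWW} have negative answers. The first fails on every K\"ahler threefold, and the second fails on every non-K\"ahler Moishezon threefold. Theorems~\ref{th:main} and~\ref{th:fib} do not depend on \cite{RT}, while Corollary~\ref{co:kahler} and Theorem~\ref{th:skt} do. We have not been able to decide whether \eqref{eq:H} can be replaced in Corollary~\ref{co:kahler} by the existence of a balanced metric. In dimension at least four, non-K\"ahler manifolds can carry both balanced and first Gauduchon metrics \cite{LU}.

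Section~\ref{se:NP} reduces the three theorems to the inequality $\gamma_1\ge0$. In Section~\ref{se:ind} we prove an index inequality: a metric with $\gamma_1<0$ forces $H^{1,0}_A$ to be larger than any nonpositive space of $(2,1)$-classes. The gauge fixing used there is adapted from the treatment of pluriclosed metrics in \cite[Section 5]{RT}. It then remains to produce such classes from holomorphic $1$-forms, and this is hardest when the Albanese image is a curve. Sections~\ref{se:K} and~\ref{se:nK} treat that case, for K\"ahler and non-K\"ahler fibres respectively. Theorem~\ref{th:main} is proved in Section~\ref{se:main}, and Theorem~\ref{th:skt} in Section~\ref{se:skt}. The last section gives examples.

\section{Notation and preliminaries}\label{se:NP}

From now on $X$ is a compact connected complex threefold, and $A^{p,q}$ is its space of smooth $(p,q)$-forms. We write
\[
H^{1,0}_A=\frac{\{\beta\in A^{1,0}:\p\bp\beta=0\}}{\p A^{0,0}},\qquad
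\cH=H^{1,0}_{BC}=\{\eta\in A^{1,0}:d\eta=0\},
\]
and $q=\dim\cH$. By the maximum principle, $\cH$ injects into $H^{1,0}_A$, and $\cH\oplus\bar\cH$ injects into $H^1(X,\C)$. Moreover, $\kappa\mapsto\kappa^{1,0}$ induces an injection
\begin{equation}\label{eq:inj}
H^1(X,\C)/(\cH\oplus\bar\cH)\hookrightarrow H^{1,0}_A/\cH.
\end{equation}
Indeed, if $\kappa$ is closed and $\kappa^{1,0}=\eta+\p u$ with $\eta\in\cH$, then $\kappa-\eta-du$ is a closed $(0,1)$-form.

Define hermitian forms on $A^{1,1}$ and $A^{2,1}$ by
\[
Q(a,b)=\ii\int_X\p\bp a\wedge\bar b,\qquad
B(\psi,\varphi)=-\ii\int_X\psi\wedge\bar\varphi,
\]
and abbreviate $Q(a)=Q(a,a)$, $B(\psi)=B(\psi,\psi)$. Neither involves a metric. The kernel of $Q$ contains all $\p\bp$-closed forms. By Stokes' theorem,
\begin{equation}\label{eq:B}
B(\p a)=Q(a),\qquad B(\p a,u)=0\quad\text{whenever }\bp u=0.
\end{equation}
For any hermitian metric, $B$ is positive definite on primitive $(2,1)$-forms.

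For a real function $u$, integration by parts gives
\begin{equation}\label{eq:Qu}
Q(u\omega)=-\int_X\ii\p u\wedge\bp u\wedge\omega^2+\int_Xu^2\,\ii\p\bp\omega\wedge\omega.
\end{equation}
Apply this to the metric $e^v\omega$ from \eqref{eq:FWW}, and split a complex function into real and imaginary parts. We obtain
\begin{equation}\label{eq:var}
Q(f\omega)\le2\gamma_1(\omega)\int_X|f|^2\omega^3\qquad\text{for all }f\in A^{0,0},
\end{equation}
with equality for $f=e^v$.

\begin{lemm}\label{le:eq}
Suppose that $\gamma_1\ge0$ for all hermitian metrics on $X$. Then every metric with $\ii\p\bp\omega\wedge\omega\le0$ is pluriclosed.
\end{lemm}
\begin{proof}
Since $Q(e^v\omega)\ge0$, formula \eqref{eq:Qu} shows that $\p\bp\omega\wedge\omega=0$. Suppose that $\p\bp\omega\ne0$, and choose a real $a\in A^{1,1}$ with $Q(\omega,a)<0$. The operator $u\mapsto\ii\p\bp(u\omega)\wedge\omega/\omega^3$ is elliptic and self-adjoint, and by \eqref{eq:Qu} its kernel consists of the constants. Hence there is a real $u$ such that $b=a+u\omega$ satisfies
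\[
\ii(\p\bp b\wedge\omega+\p\bp\omega\wedge b)=c\,\omega^3
\]
with $c$ constant. Integration gives $c\int_X\omega^3=2Q(\omega,a)<0$. For small $t>0$, the metric $\omega_t=\omega+tb$ then has $\ii\p\bp\omega_t\wedge\omega_t<0$. So $\gamma_1(\omega_t)<0$ by \eqref{eq:Qu} and \eqref{eq:var}, a contradiction.
\end{proof}

For a fibration $\pi:X\to C$, we denote by $C^\circ$ the set of regular values, by $X^\circ$ its preimage, and by $X_z$ the fibre over $z$. The smooth fibres are all K\"ahler if their $b_1$ is even, and all non-K\"ahler otherwise. Forms on $C$ are identified with their pullbacks. The Gauduchon factor of $\omega|_{X_z}$ spans the one-dimensional kernel of an elliptic operator depending smoothly on $z$. Hence there is a smooth $f>0$ on $X^\circ$ such that $f\omega$ is pluriclosed on each smooth fibre.

\section{An index inequality}\label{se:ind}

\begin{defi}
A finite-dimensional complex subspace $U\subset A^{2,1}$ is \emph{admissible} if its elements are $\bp$-closed, $B\le0$ on $U$, and $U\cap\p\bp A^{1,0}=0$.
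\end{defi}

\begin{prop}\label{pr:ind}
If some hermitian metric on $X$ has $\gamma_1<0$, then
\[
h^{1,0}_A(X)\ge1+\dim U
\]
for every admissible subspace $U$.
\end{prop}
\begin{proof}
Let $\gamma_1(\omega)<0$, and take $\Lambda$ and $\p^*$ with respect to $\omega$. For $(\beta,c,u)\in A^{1,0}\oplus\C\oplus U$, put
\[
f=c+\frac{\sqrt{-1}}2\,\p^*\beta,\qquad
\psi=\p(f\omega)+\p\bp\beta+u,\qquad
L(\beta,c,u)=\Lambda\psi\in A^{1,0}.
\]
The K\"ahler identities hold up to lower order terms. So, to leading order,
\[
\Lambda\p\bp\beta=\ii\p^*\p\beta,\qquad
\Lambda\p(f\omega)=2\p f=\ii\p\p^*\beta.
\]
Thus $\beta\mapsto L(\beta,0,0)$ has the principal symbol of $\sqrt{-1}$ times the $\p$-Laplacian, and is elliptic of index zero. It follows that
\[
\dim\ker L\ge1+\dim U.
\]

Let $(\beta,c,u)\in\ker L$. Then $\psi$ is primitive, and \eqref{eq:B} and \eqref{eq:var} give
\[
0\le B(\psi)=Q(f\omega)+B(u)\le2\gamma_1(\omega)\int_X|f|^2\omega^3.
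\]
Hence $f=0$ and $\psi=0$. Now $u=-\p\bp\beta$, so $u=0$ and $\p\bp\beta=0$ by admissibility. Integrating $f=0$ gives $c=0$, and then $\p^*\beta=0$. A $\p$-exact form with $\p^*\beta=0$ vanishes. Therefore $\ker L$ injects into $H^{1,0}_A$.
\end{proof}

Taking $U=0$ already proves Theorem~\ref{th:main} when $q=0$.

\section{Threefolds fibred by K\"ahler surfaces}\label{se:K}

Here the Hodge index theorem on the fibres takes the place of Proposition~\ref{pr:ind}. A dot denotes the intersection form of a fibre.

\begin{proof}[Proof of Theorem~\ref{th:fib}]
Let $\omega$ be a hermitian metric, and choose $f$ as at the end of Section~\ref{se:NP}. By the $\p\bp$-lemma on the fibres, there is a $(1,0)$-form $\lambda$ on $X^\circ$ such that
\[
a=f\omega+\bp\lambda+\p\bar\lambda
\]
is closed on each smooth fibre. We can take $\lambda$ smooth in $z$, because the Bott--Chern numbers of the fibres are constant and so their Green operators vary smoothly \cite{KS}. The class $e(z)\in H^{1,1}(X_z,\R)$ of $a$ is also represented by $f\omega-\p\lambda-\bp\bar\lambda$. Hence
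\[
e\cdot e=\int_{X_z}\bigl(f^2\omega^2+2\,\p\lambda\wedge\bp\bar\lambda\bigr)>0.
\]
After multiplying $f$ and $\lambda$ by a positive function of $z$, we may assume that $e\cdot e=1$. We claim that for every real $\chi\in C_0^\infty(C^\circ)$,
\begin{equation}\label{eq:fib}
Q(\chi f\omega)\ge-\int_C\ii\p\chi\wedge\bp\chi.
\end{equation}

Put $b=\chi f\omega+\bp(\chi\lambda)+\p(\chi\bar\lambda)$, so that $Q(\chi f\omega)=B(\p b)$. On each fibre $b$ is closed, with class $\chi e$. Over a coordinate disc in $C^\circ$ we can therefore write
\[
\p b=dz\wedge D+d\bar z\wedge E,
\]
with $D$ of type $(1,1)$ and $E$ of type $(2,0)$. Then
\[
db=dz\wedge(D+\bar E)+d\bar z\wedge(\bar D+E).
\]
By Cartan's formula, $D+\bar E$ is closed on $X_z$ and represents the Gauss--Manin derivative $w=\p(\chi e)/\p z$. In particular $w^{2,0}=0$. Since $e\cdot e=1$, we also have $w\cdot e=\p\chi/\p z$.

The fibre integral of $-\ii\p b\wedge\overline{\p b}$ is $\ii dz\wedge d\bar z$ times
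\[
\int_{X_z}(E\wedge\bar E-D\wedge\bar D)
=2\int_{X_z}E\wedge\bar E-w^{0,2}\cdot\overline{w^{0,2}}-w^{1,1}\cdot\overline{w^{1,1}}.
\]
Let $\tau$ be the holomorphic $2$-form in the class $\overline{w^{0,2}}$. Then $\int_{X_z}\bar\tau\wedge\tau=w\cdot\tau=\int_{X_z}\bar E\wedge\tau$, so the Schwarz inequality gives
\[
w^{0,2}\cdot\overline{w^{0,2}}\le\int_{X_z}E\wedge\bar E.
\]
The Hodge index theorem gives $w^{1,1}\cdot\overline{w^{1,1}}\le|w\cdot e|^2=|\p\chi/\p z|^2$. This proves \eqref{eq:fib}.

The set $C\setminus C^\circ$ is finite. Logarithmic cut-offs therefore give functions $\chi_j\in C_0^\infty(C^\circ)$ which equal $1$ on a fixed disc and whose Dirichlet integrals tend to zero. If $\gamma_1(\omega)<0$, then \eqref{eq:var} bounds $Q(\chi_jf\omega)$ above by a negative constant, contrary to \eqref{eq:fib}. Hence $\gamma_1\ge0$, and Lemma~\ref{le:eq} completes the proof.
\end{proof}

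\section{Threefolds fibred by non-K\"ahler surfaces}\label{se:nK}

Let $\pi:X\to C$ be a fibration whose smooth fibres have $b_1=2k-1$. The aim of this section is the following.

\begin{prop}\label{pr:nK}
There is an admissible subspace whose dimension is the genus of $C$, and whose elements restrict to zero on all smooth fibres.
\end{prop}

We use some standard facts about the surfaces $X_z$, $z\in C^\circ$ \cite[Chapters IV and VI]{BHPV}. Holomorphic $1$-forms are closed, $h^{1,0}=k-1$, $h^{0,1}=k$, and the sequence
\[
0\to H^0(X_z,\Omega^1)\to H^1(X_z,\C)\to H^1(X_z,\cO)\to0
\]
is exact. The real parts of holomorphic forms make up a hyperplane $V_z\subset H^1(X_z,\R)$. This hyperplane is rational. This is trivial if $k=1$. If $k>1$, then $X_z$ is elliptic over a curve of genus $k-1$, and $V_z$ is pulled back from that curve.

Given a pluriclosed metric $\omega_z$ on $X_z$, define a functional on $H^1(X_z,\R)$ by
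\begin{equation}\label{eq:deg}
\deg\kappa=\int_{X_z}\ii\bp\kappa^{1,0}\wedge\omega_z.
\end{equation}
Its kernel is $V_z$. Indeed, if $\deg\kappa=0$, we can add an exact form to $\kappa$ so that the real exact $(1,1)$-form $\ii\bp\kappa^{1,0}$ is primitive. Its square has integral zero, so it vanishes.

Since $\omega_z$ can be chosen smooth in $z$, the rational hyperplane $V_z$ is locally constant, and $\deg$ orients the quotient by $V_z$. We thus have a flat, single-valued surjection $\ell_z:H^1(X_z,\Z)\to\Z$ which vanishes on $V_z$. Its complexification kills holomorphic forms and their conjugates. It therefore descends to $\ell_z:H^1(X_z,\cO)\to\C$, and defines a homomorphism $\ell:R^1\pi_*\cO_X\to\cO_C$ over $C^\circ$.

\begin{lemm}\label{le:ext}
The homomorphism $\ell$ extends holomorphically over $C$.
\end{lemm}
\begin{proof}
Let $\Delta$ be a small disc about a critical value $z=0$, and let $\alpha\in H^1(\pi^{-1}(\Delta),\cO)$. It suffices to bound the holomorphic function $\ell_z(\alpha)$ on $\Delta\setminus\{0\}$ by a power of $|\log|z||$. Such a bound is unaffected by a ramified base change, and by modifications of the central fibre. By semistable reduction \cite{KKMS}, we may therefore assume that $X_0$ is reduced with normal crossings.

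Choose $\alpha_1,\dots,\alpha_k\in H^1(\pi^{-1}(\Delta),\cO)$ which form a frame of $R^1\pi_*\cO$ modulo torsion. They identify $H^1(X_z,\cO)$ with the Euclidean space $\C^k$ for $z\ne0$. Let $\Gamma_z\subset\C^k$ be the image of $H^1(X_z,\Z)$. It is a discrete subgroup of rank $2k-1$, because $H^1(X_z,\R)$ injects into $H^1(X_z,\cO)$. We shall estimate the norm $\|\ell_z\|$ by the geometry of numbers.

\smallskip
\emph{Step 1. For $0\le\arg z\le2\pi$, a flat integral class has norm $O(|\log|z||)$.}
This is the familiar logarithmic growth (compare \cite{St}). We give a proof with no K\"ahler assumption.

For an open set $W\subset\pi^{-1}(\Delta)$, let $\tilde W$ be the pullback of $W\setminus X_0$ to the universal cover of the punctured disc. Represent the class by a closed form $\lambda$ on the pullback of the whole family. Cover $X_0$ by finitely many polydiscs $W_i$, centred on $X_0$, in which $z=x_1\cdots x_r$. Then $\tilde W_i$ is connected, and $H^1(\tilde W_i,\C)$ is generated by the $d\log x_m$, with the single relation that their sum is zero. So $\lambda=\theta_i+du_i$ on $\tilde W_i$, where $\theta_i$ is a constant linear combination of the $d\log x_m$.

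Let $W\subset W_i\cap W_j$ be a small polydisc of the same kind. On $W$, the form $\theta_j-\theta_i$ is a constant combination of logarithmic differentials of coordinates, plus the differential of a holomorphic function. It is exact on $\tilde W$. Hence
\[
u_i-u_j=c_{ij}\log z+g_{ij}\qquad\text{on }\tilde W,
\]
with $c_{ij}$ constant and $g_{ij}$ holomorphic on $W$. This decomposition is unique. After shrinking the $W_i$ and $\Delta$, it thus defines cocycles $(c_{ij})$ and $(g_{ij})$, with classes $c,g\in H^1(\pi^{-1}(\Delta),\cO)$. Since $\lambda^{0,1}=\bp u_i$, the image of $\lambda$ in $H^1(X_z,\cO)$ is $\pm(c\log z+g)$. This proves Step 1.

\smallskip
\emph{Step 2. For small $z\ne0$, the nonzero elements of $\Gamma_z$ have norm at least some fixed $\delta>0$.}
Exponentiating cocycles gives a holomorphic family of line bundles $\mathcal L_t=\exp(2\pi\ii\sum t_j\alpha_j)$, $t\in\C^k$, on $\pi^{-1}(\Delta)$. By Grauert's semicontinuity theorem \cite[Chapter III]{BS}, the set
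\[
Z=\{(z,t):H^0(X_z,\mathcal L_t)\ne0,\ H^0(X_z,\mathcal L_t^{-1})\ne0\}
\]
is analytic in $\Delta\times\C^k$. Its fibre over $z\ne0$ is $\Gamma_z$. The union of the components of $Z$ not contained in $\{z=0\}$ is therefore a curve, which is finite over $\Delta$ near $(0,0)$. So there are $\rho>0$ and $N$ such that, for small $z\ne0$, the group $\Gamma_z$ has at most $N$ points of norm at most $\rho$. Considering the multiples of an element, we can take $\delta=\rho/N$.

\smallskip
\emph{Step 3.} The subgroup $\Gamma'_z=\Gamma_z\cap\ker\ell_z$ is a lattice in the complex hyperplane $\ker\ell_z$. By Step 1 its covolume is $O(|\log|z||^{2k-2})$. The group $\Gamma_z$ is generated by $\Gamma'_z$ and one vector at distance $1/\|\ell_z\|$ from this hyperplane. So the covolume of $\Gamma_z$ in its real span is $\operatorname{covol}(\Gamma'_z)/\|\ell_z\|$. By Step 2 and Minkowski's theorem, this is bounded below by a positive constant. Hence $\|\ell_z\|=O(|\log|z||^{2k-2})$, and the lemma follows.
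\end{proof}

\begin{lemm}\label{le:Phi}
For each holomorphic $1$-form $\eta$ on $C$, there is a $\bp$-closed $\Phi\in A^{3,1}$ with the following property. If $\Delta\subset C^\circ$ is a coordinate disc, and $a$ is a $(0,1)$-form on $\pi^{-1}(\Delta)$ which is $\bp$-closed on each fibre, then
\begin{equation}\label{eq:Phi}
\pi_*(\Phi\wedge d\bar z\wedge a)=\ell_z(a)\,\eta\wedge d\bar z.
\end{equation}
\end{lemm}
\begin{proof}
By the Leray spectral sequence, $H^1(C,R^1\pi_*\cO)$ is a subspace of $H^2(X,\cO)$. Map it to $H^1(C,\cO)$ by Lemma~\ref{le:ext}, and then pair with $\eta$. Extend this functional linearly to $H^2(X,\cO)$, and represent it by a form $\Phi$ using Serre duality.

Suppose first that $\bp a=0$ on $\pi^{-1}(\Delta)$, and let $\rho\in C_0^\infty(\Delta)$. Up to a fixed sign, which we absorb into $\Phi$, the form $\rho\,d\bar z\wedge a$ represents the class of $\rho\,d\bar z\otimes[a]$ in $H^1(C,R^1\pi_*\cO)$. Thus
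\[
\int_X\Phi\wedge\rho\,d\bar z\wedge a=\int_\Delta\rho\,\ell_z(a)\,\eta\wedge d\bar z
\]
for all $\rho$, which is \eqref{eq:Phi}.

In general, write $\Phi=dz\wedge\Phi'$, where $\Phi'$ is $\bp$-closed on each fibre. Both sides of \eqref{eq:Phi} at $z$ then depend only on the class of $a$ in $H^1(X_z,\cO)$. Since $h^{0,1}(X_z)$ is constant, every such class extends to $\pi^{-1}(\Delta)$, and we are in the first case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nK}]
Fix a disc $\Delta\subset C^\circ$ and a nonzero $\chi\in C_0^\infty(\Delta)$ with $\chi\ge0$. Choose a real closed $1$-form $\kappa$ on $\pi^{-1}(\Delta)$ with $\ell_z(\kappa)=1$, and put $\beta=\kappa^{1,0}$, so that $\p\beta=0$. For $\eta\in H^0(C,K_C)$ let
\[
u_\eta=\bp(\chi\eta\wedge\beta).
\]
This form is $\bp$-closed and restricts to zero on the fibres. Any product of three differentials from $C$ vanishes, so the fibre integral of $u_\eta\wedge\bar u_\eta$ is a multiple of $\int_{X_z}d\beta\wedge d\bar\beta=0$. Hence $B(u_\eta)=0$. It remains to show that $u_\eta=\p\bp\mu$ implies $\eta=0$.

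In that case $\tau=\chi\eta\wedge\beta+\p\mu$ is a holomorphic $2$-form on $X$. On a smooth fibre it is $\p$-exact, so $\int_{X_z}\tau\wedge\bar\tau=0$ and $\tau|_{X_z}=0$. Locally over $C^\circ$, therefore, $\tau=dz\wedge\tau'$ with $\tau'$ holomorphic on each fibre. Let $\Phi$ correspond to $\eta$ as in Lemma~\ref{le:Phi}. We have $\ell_z(\bar\tau')=0$ and $\ell_z(\bar\beta)=1$, so \eqref{eq:Phi} gives
\[
0=\int_X\Phi\wedge\bp\bar\mu
=\int_X\Phi\wedge(\bar\tau-\chi\bar\eta\wedge\bar\beta)
=-\int_C\chi\,\eta\wedge\bar\eta.
\]
Thus $\eta=0$.
\end{proof}

\section{Proof of the main theorem and its corollary}\label{se:main}

Let $d$ be the generic rank of the subsheaf of $\Omega^1_X$ generated by $\cH$. For a basis $\eta_1,\dots,\eta_q$ of $\cH$, put
\[
T=\ii\sum_j\eta_j\wedge\bar\eta_j.
\]
This is a closed semipositive form of generic rank $d$. For any closed real $(1,1)$-form $S$ and any $\eta\in\cH$, the form $\eta\wedge S$ is closed, and
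\begin{equation}\label{eq:etaS}
B(\eta\wedge S)=-\int_X\ii\eta\wedge\bar\eta\wedge S^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that some metric has $\gamma_1<0$. Since $h^{1,0}_A=q$, Proposition~\ref{pr:ind} shows that there is no admissible subspace of dimension $q$. In particular $q>0$. By \eqref{eq:inj} we have $b_1(X)=2q$. So the periods of $\cH$ form a lattice, and integration defines the Albanese map $\alpha$ from $X$ to a torus. Its image $Y$ has dimension $d$, and the forms in $\cH$ are pullbacks of constant forms, which we denote by the same letters.

\smallskip
\emph{The case $d=3$.} By \eqref{eq:etaS}, $B(\eta\wedge T)<0$ for $\eta\ne0$. As $B$ vanishes on $\p\bp A^{1,0}$, the space $\cH\wedge T$ is admissible of dimension $q$. This is a contradiction.

\smallskip
\emph{The case $d=2$.} Now $B$ vanishes on $\cH\wedge T$. We reach the same contradiction if we show that $\eta\wedge T=\p\bp\beta$ implies $\eta=0$.

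Put $\sigma=\p\beta$, so that $\bp\sigma=-\eta\wedge T$. Since $\bar\eta\wedge T^2=0$, Stokes' theorem gives
\[
\int_X\sigma\wedge\bar\sigma\wedge T=-\int_X\beta\wedge\bar\eta\wedge T^2=0.
\]
Hence $\sigma\wedge\eta_j=0$ for all $j$.

We may assume that $\Omega=\eta_1\wedge\eta_2\not\equiv0$ on $X$. Let $Y^\circ\subset Y$ be a smooth dense Zariski open set on which $\Omega$ has no zeros and over which $\alpha$ is a submersion. Over $Y^\circ$ we have $\sigma=g\Omega$ for a smooth function $g$. The equation $\bp g\wedge\Omega=-\eta\wedge T$ shows that $\bp g$ is pulled back from $Y^\circ$. Thus $g$ is holomorphic on the fibres of $\alpha$, and so is constant on their components. Averaging over the components, we obtain a smooth $(2,0)$-form $\hat\sigma$ on $Y^\circ$ with
\[
\bp\hat\sigma=-\eta\wedge T.
\]
The areas of compact curves in $X$ have a positive lower bound, and $\int_X\sigma\wedge\bar\sigma\wedge\omega$ is finite. Hence $\hat\sigma$ is square integrable.

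Let $\tilde Y\to Y$ be a resolution which is an isomorphism over $Y^\circ$. Locally on $\tilde Y$, the form $\hat\sigma$ differs from a smooth solution of the same equation by a square integrable holomorphic $2$-form, defined off an analytic set. Such a form extends holomorphically, so $\hat\sigma$ is smooth on $\tilde Y$. Therefore
\[
0=\int_{\tilde Y}d(\hat\sigma\wedge\bar\eta)=-\int_{\tilde Y}\eta\wedge\bar\eta\wedge T.
\]
Since $T>0$ on $Y^\circ$, we get $\eta=0$.

\smallskip
\emph{The case $d=1$.} The Stein factorization of $\alpha$ is a fibration $\pi:X\to C$ with $\cH=\pi^*H^0(C,K_C)$, so $C$ has genus $q$. K\"ahler fibres are excluded by Theorem~\ref{th:fib}, and non-K\"ahler fibres by Proposition~\ref{pr:nK}.

\smallskip
Hence $\gamma_1\ge0$ for all metrics, and Lemma~\ref{le:eq} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:kahler}]
A K\"ahler threefold clearly has both properties. Conversely, Theorem~\ref{th:main} shows that the given metric is pluriclosed, and a pluriclosed threefold satisfying \eqref{eq:H} is K\"ahler by \cite[Theorem 7.1]{RT}. The last assertion follows because $1\in\Xi_1(X)$ always \cite{FWW}.
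\end{proof}

\section{First Gauduchon metrics on pluriclosed threefolds}\label{se:skt}

Let $\omega_0$ be a pluriclosed metric on $X$. In view of Theorem~\ref{th:main}, we may assume that $X$ is not K\"ahler. A real $(1,1)$-form is \emph{Aeppli-trivial} if it equals $\bp\mu+\p\bar\mu$ for some $\mu\in A^{1,0}$. On $H^{1,1}_{BC}(X,\R)$, put $(x,y)=\int_Xx\wedge y\wedge\omega_0$. We use the following facts.
\begin{itemize}
\item[(a)] We have $h^{1,0}_A=q+1$ \cite[Theorem A]{CR}, \cite[Theorem 7.1]{RT}.
\item[(b)] The form $\p\omega_0$ is not $\p\bp$-exact. Otherwise $\omega_0$ would be Hermitian-symplectic, and $X$ would be K\"ahler \cite[Corollary 1.3]{RT}.
\item[(c)] The pairing $(\cdot,\cdot)$ is negative definite on a hyperplane \cite[Lemma 3.1]{RT}. So two orthogonal classes with nonnegative squares are linearly dependent.
\item[(d)] There is a closed, real, Aeppli-trivial $(1,1)$-form $G$ with nonzero Bott--Chern class and $(G,G)\ge0$ \cite[Theorem 1.1 and Lemma 3.3]{RT}.
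\end{itemize}
The form $\p\omega_0$ is both $\p$-exact and $\bp$-closed. By \eqref{eq:B}, it is $B$-orthogonal to itself and to every $\bp$-closed form.

\begin{lemm}\label{le:S}
Let $S$ be a closed real $(1,1)$-form such that
\[
\int_X\ii\eta\wedge\bar\eta\wedge S^2\ge0\quad\text{and}\quad(\ii\eta\wedge\bar\eta,S)\ne0
\]
for all nonzero $\eta\in\cH$. Then $\cH\wedge S+\C\,\p\omega_0$ is admissible of dimension $q+1$.
\end{lemm}
\begin{proof}
By \eqref{eq:etaS}, $B\le0$ on this space. Suppose that $\eta\wedge S+c\,\p\omega_0=\p\bp\mu$. Multiply by $\bar\eta\wedge\omega_0$ and integrate. The terms containing $\p\omega_0$ and $\p\bp\mu$ vanish by Stokes' theorem. So $(\ii\eta\wedge\bar\eta,S)=0$, and $\eta=0$. Then $c=0$ by (b).
\end{proof}

We say that $\cH$ is \emph{fibred} if $\cH=\pi^*H^0(C,K_C)$ for a fibration $\pi:X\to C$.

\begin{lemm}\label{le:fibred}
Suppose that $d=1$ and that $\ii\eta\wedge\bar\eta$ is Aeppli-trivial for some nonzero $\eta\in\cH$. Then $\cH$ is fibred.
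\end{lemm}
\begin{proof}
Suppose not. We first note that a meromorphic function $h$ with $dh\wedge\eta=0$ must be constant. This is the argument of Castelnuovo and de Franchis. Otherwise, resolve $h$ and take the Stein factorization. All forms in $\cH$ are closed and vanish on the fibres, so they descend to holomorphic forms on the base curve. That curve has positive genus, so the meromorphic map from $X$ to it is holomorphic, and $\cH$ is fibred. Applying this remark to ratios of elements of $\cH$, we get $q=1$.

Let $V\subset H^1(X,\R)$ be the plane spanned by $\operatorname{Re}\eta$ and $\operatorname{Im}\eta$. It is not rational, since otherwise $\eta$ would be pulled back from an elliptic curve and $\cH$ would be fibred. By (a) and \eqref{eq:inj}, it follows that $b_1(X)=3$. Moreover $H^{1,0}_A$ is spanned by $\eta$ and $\beta=\kappa^{1,0}$, where $\kappa$ is a real closed form whose class is outside $V$. As $\p\beta=0$, we obtain
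\begin{equation}\label{eq:closed}
\mu\in A^{1,0},\quad\p\bp\mu=0\quad\Longrightarrow\quad\p\mu=0.
\end{equation}
It follows also that the Bott--Chern class of any closed Aeppli-trivial form is a real multiple of that of $\ii\bp\beta$. After rescaling $\kappa$ and adding an exact form, we may assume that
\[
d\beta=\bp\beta=\eta\wedge\bar\eta.
\]

The kernel of the cup product $\bigwedge^2H^1(X,\R)\to H^2(X,\R)$ is rational and contains the irrational line $\bigwedge^2V$. So it is larger than this line. After multiplying $\eta$ by a constant of modulus one, we thus have
\[
(\eta+\bar\eta)\wedge\kappa=d(\mu+\bar\mu)
\]
for some $\mu\in A^{1,0}$. The $(2,0)$-part of this equation is $\p\mu=\eta\wedge\beta$. This form is $\bp$-closed, so $\eta\wedge\beta=0$ by \eqref{eq:closed}.

Locally write $\eta=dz$ with $z$ a holomorphic function. Then $\beta+\bar z\,dz$ is a closed holomorphic $1$-form proportional to $dz$. It equals $g\,dz$, where $g$ is meromorphic and $dg\wedge dz=0$. Changing $z$ by a constant changes $g$ by a constant. Hence $dg=h\eta$ for a global meromorphic function $h$ with $dh\wedge\eta=0$. By the first paragraph $h$ is constant, so $g$ is holomorphic. Then $g-\bar z=\beta/\eta$ is a smooth function on $X$ with differential $h\eta-\bar\eta$. This is impossible, because $\cH\oplus\bar\cH$ injects into $H^1(X,\C)$.
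\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:skt}]
Suppose that some metric has $\gamma_1<0$. By (a) and Proposition~\ref{pr:ind}, there is no admissible subspace of dimension $q+1$. So no form $S$ satisfies the hypotheses of Lemma~\ref{le:S}. Those hypotheses are empty when $d=0$, and they hold for $S=T$ when $d\ge2$. Hence $d=1$.

Next try $S=G$. The first hypothesis holds with equality, because $G$ is Aeppli-trivial and $\eta\wedge\bar\eta\wedge G$ is closed. So $(\ii\eta\wedge\bar\eta,G)=0$ for some $\eta\ne0$. By (c) and (d), the class of $\ii\eta\wedge\bar\eta$ is a multiple of that of $G$. Lemma~\ref{le:fibred} now gives a fibration over a curve of genus $q$. Its smooth fibres are not K\"ahler, by Theorem~\ref{th:fib}.

Let $U$ be the space from Proposition~\ref{pr:nK}. If $\p\omega_0=u+\p\bp\mu$ with $u\in U$, then $\omega_0-\bp\mu-\p\bar\mu$ is closed on a smooth fibre. The functional \eqref{eq:deg} defined by $\omega_0$ then vanishes identically, whereas its kernel is a hyperplane. Hence $U\oplus\C\,\p\omega_0$ is admissible of dimension $q+1$, a contradiction.

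Thus $\gamma_1\ge0$ for all metrics, and Lemma~\ref{le:eq} applies. In particular $\Xi_1(X)=\{0,1\}$. Finally, suppose that $X$ has no pluriclosed metric. Then $0\in\Xi_1(X)$ implies $-1\in\Xi_1(X)$ by Lemma~\ref{le:eq}. The converse holds because $\gamma_1$ is continuous and takes positive values. So $\Xi_1(X)$ is $\{1\}$ or $\{-1,0,1\}$.
\end{proof}

\section{Modifications and examples}

Manifolds bimeromorphic to K\"ahler manifolds satisfy the $\p\bp$-lemma \cite{DGMS}. Corollary~\ref{co:kahler} therefore gives the following.

\begin{coro}
Let $X$ be a non-K\"ahler threefold admitting a K\"ahler modification $\tilde X\to X$, such as Hironaka's Moishezon threefold. Then $\Xi_1(X)=\{1\}$ and $\Xi_1(\tilde X)=\{0,1\}$. So neither $\Xi_1$ nor the existence of a first Gauduchon metric is preserved by modifications.
\end{coro}

In the same way, $\Xi_1=\{1\}$ for the general Clemens threefolds with $b_2=0$ that arise from conifold transitions. These are not K\"ahler, and they satisfy the $\p\bp$-lemma by \cite{Fr}.

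\begin{coro}
Calabi's threefolds \cite{Ca} and the Iwasawa manifold have $\Xi_1=\{1\}$. In particular, they carry no first Gauduchon metric.
\end{coro}
\begin{proof}
They are fibred over curves by complex tori, so Theorem~\ref{th:fib} applies. They are balanced and not K\"ahler, so they have no pluriclosed metric \cite[Corollary 1.2]{RT}.
\end{proof}

This corrects Section 7 of the 2010 arXiv version of \cite{FWW}, where the natural balanced metric on Calabi's threefolds is said to have $\gamma_1<0$. The computation there differentiates only the coefficients of certain constant $2$-forms, but those forms are not of pure type. In fact, for any balanced non-K\"ahler metric the form $\p\omega$ is primitive, so that $Q(\omega)=B(\p\omega)>0$; compare \cite[Lemma 3.7]{IP}.

Finally, \eqref{eq:H} cannot be dropped from Theorem~\ref{th:main}. The Hopf threefold $S^5\times S^1$ has $\Xi_1=\{-1,0,1\}$ by \cite[Section 8]{FWW}. There $q=0$, and the nonzero class in $H^{1,0}_A$ required by Proposition~\ref{pr:ind} is that of $\p\log|z|^2$.

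\end{document}
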